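# A product formula for maps of toric varieties in Cox coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Buczyński proved that a rational map between toric varieties can be written in Cox coordinates, using roots of polynomials, so that values, pullbacks of Cartier divisors, and images and preimages of subschemes are found by substitution. We give a short proof. Unique factorisation yields the coordinates by a closed formula, and a trace argument handles the ideals. We also show that the recipe for images needs care when the source is not $\mathbb Q$-factorial.

**Mathematics Subject Classification:** Primary 14M25; Secondary 14E05.

**Contents.** 1. Introduction. 2. Multi-valued maps and their rings. 3. Complete descriptions. 4. Divisors and subschemes.

## 1. Introduction

This paper reproves the main theorem of Brown and Buczyński [BB13], which expresses an arbitrary rational map $\varphi\colon X\dashrightarrow Y$ of toric varieties in Cox coordinates. Neither variety need be complete or $\mathbb Q$-factorial, torus factors are allowed, and the image may lie in the toric boundary.

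Maps to smooth toric varieties were described by Cox [Cox95b], and rational maps to them from affine space by Cox, Krasauskas and Mustață [CKM03]. For singular targets polynomials do not suffice, and [BB13] uses their roots. Buczyński and Kędzierski [BK16] adapt the existence proof of [BB13] to Mori dream spaces. Hochenegger and Martinengo [HM16] treat morphisms of $\mathbb Q$-factorial Mori dream spaces by an induction on root stacks. Mańdziuk [Mań17] computes direct and inverse images of sheaves, chart by chart, when the target is smooth.

The proof in [BB13] builds some radical expression for $\varphi$, one coordinate at a time. It then shows that the locus where this expression fails has pure codimension 1, and repairs it one divisor at a time. The purity statement depends on a calculation of the agreement locus, on several equivalent homogeneity conditions, and on a study of linear relations among radicals. The statements about ideals use a theory of "simple" ring extensions.

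We keep one idea from that proof, the repair step of [BB13, §4.5]: orders of vanishing along a divisor give a lattice vector, which one writes as a nonnegative combination of rays. Applied to all divisors at once, this *defines* an expression $\Phi$, and two properties can be read off directly:

- **Pullback of functions:** $\Phi^*=\varphi^*$ on every toric chart of $Y$ that meets the image.
- **Zeros and poles:** at every point that $\varphi$ maps into such a chart, $\Phi$ has no pole, and the coordinates inverted on that chart are nonzero.

The theorem follows from these. Since the second holds at every point, we need no preliminary description, homogeneity conditions, purity statement or induction. The classical trace splitting replaces the theory of simple extensions.

After two examples we fix notation and state the theorem. Section 2 contains the definitions concerning roots. Section 3 constructs $\Phi$ and evaluates it at points. Section 4 deduces the statements on divisors and subschemes. The ground field is $\mathbb C$, and toric varieties are normal and separated.

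### 1.1. Motivating examples

#### 1.1.1. A rational curve on $\mathbb P(1,1,2)$

Let $Y=\mathbb P(1,1,2)$ have rays $\rho_1=(1,0)$, $\rho_2=(-1,-2)$, $\rho_3=(0,1)$, so that its torus has coordinates $(y_1/y_2,\ y_3/y_2^2)$. Define $\varphi\colon\mathbb P^1\to Y$ in these coordinates by $\bigl(x_1/x_2,\ x_1/(x_1+x_2)\bigr)$. For each irreducible factor, record its two exponents, and expand this vector in the smallest cone containing it:
$$x_1:\ (1,1)=\rho_1+\rho_3,\qquad x_2:\ (-1,0)=\rho_2+2\rho_3,\qquad x_1+x_2:\ (0,-1)=\tfrac12\rho_1+\tfrac12\rho_2 .$$
Using the coefficient of $\rho_i$ as an exponent in the $i$th coordinate gives
$$\Phi=\bigl[\,x_1\sqrt{x_1+x_2},\ \ x_2\sqrt{x_1+x_2},\ \ x_1x_2^2\,\bigr].$$
This computes $\varphi$ at every point of $\mathbb P^1$. The general construction is the same.

#### 1.1.2. The vertex of a quadric cone

Let $X$ be the affine toric threefold with Cox coordinates $x_1,\dots,x_4$ of degrees $(1,1,-1,-1)$. The map $\varphi=[x_1,x_2]\colon X\dashrightarrow\mathbb P^1$ is regular exactly away from the vertex $A$, so the image of $A$ is empty. The saturated ideal $(x_3,x_4)$ defines $A$. Its preimage under $y_i\mapsto x_i$ is the zero ideal, which defines all of $\mathbb P^1$.

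So in computing images, one must take care over the ring in which ideals are extended. Berkesch, Erman and Favero [BEF26] use the same cone and ideal to illustrate the failure of the ideal–variety correspondence for nonsimplicial fans.

### 1.2. Setting and statement

#### 1.2.1. Cox coordinates

Let $Y$ have fan $\Sigma$ in $N_{\mathbb R}$, and let $M$ be the lattice dual to $N$. Let $\rho_1,\dots,\rho_n$ be the primitive generators of the rays, together with a basis of a complement to $N\cap\langle\Sigma\rangle$ in $N$. The extra vectors, called virtual rays in [BB13], account for torus factors and lie in no cone. The $\rho_i$ span $N_{\mathbb Q}$.

The Cox ring $S[Y]=\mathbb C[y_1,\dots,y_n]$ is graded by $\operatorname{Cl}(Y)$, so $G_Y=\operatorname{Hom}(\operatorname{Cl}(Y),\mathbb C^*)$ acts on it. A polynomial is homogeneous if and only if $G_Y$ multiplies it by scalars, and an ideal is homogeneous if and only if it is $G_Y$-stable. An element of the fraction field $S(Y)$ is homogeneous if it is a quotient of homogeneous polynomials. Those of degree $0$ form $\mathbb C(Y)$.

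For $\tau\in\Sigma$, let $U_\tau$ be the affine chart, $O(\tau)$ the orbit, and $\mu_\tau=\prod_{\rho_i\notin\tau}y_i$. The $\mu_\tau$ cut out the irrelevant locus in $\mathbb C^n$. On its complement we have the quotient morphism $\pi_Y\colon\eta\mapsto[\eta]$ onto $Y$. We use the following standard facts from [Cox95a] and [CLS11, §§3.2, 4.2, 5.1–5.3].

**(T1)** We have $\pi_Y^{-1}(U_\tau)=\{\mu_\tau\ne0\}$. For open $V\subset Y$, the ring $\mathcal O(V)$ is the degree $0$ part of $\mathcal O(\pi_Y^{-1}V)$. The characters $\chi^u=\prod_i y_i^{\langle u,\rho_i\rangle}$ with $u\in\tau^\vee\cap M$ span $\mathcal O(U_\tau)$. If $\tau$ is simplicial, then $\pi_Y$ is a geometric quotient over $U_\tau$. All cones are simplicial if $Y$ is $\mathbb Q$-factorial.

**(T2)** The chart $U_\tau$ is the union of the $O(\sigma)$ with $\sigma\subset\tau$, and is the smallest torus-invariant open set containing $O(\tau)$. For $u\in\sigma^\vee\cap M$, the function $\chi^u$ is invertible on $O(\sigma)$ if $u\in\sigma^\perp$, and is zero there otherwise. For fixed $\sigma$, the images $\bar\tau\subset N_{\mathbb R}/\langle\sigma\rangle$ of the cones $\tau\supset\sigma$ form a fan with the same inclusion relations.

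**(T3)** A nonzero homogeneous $f\in S(Y)$ has a Weil divisor $(f)$ of class $\deg f$, and $(ff')=(f)+(f')$. It is effective on an open set $V$ if and only if $f$ is regular on $\pi_Y^{-1}V$. A torus-invariant Cartier divisor on $U_\tau$ is the divisor of a character.

The same notation applies to $X$, with $S[X]=\mathbb C[x_1,\dots,x_m]$. A homogeneous ideal $I\subset S[X]$ **defines** the subscheme whose ideal on an affine open set $V$ is the degree $0$ part of $I\,\mathcal O(\pi_X^{-1}V)$. It is **saturated** if $\operatorname{Spec}S[X]/I$ has no associated point in the irrelevant locus.

We write $\operatorname{Reg}\varphi$ for the domain of $\varphi$. Preimages and scheme-theoretic images are taken under the morphism $\operatorname{Reg}\varphi\to Y$.

#### 1.2.2. The main result

**Theorem 1.1** (Brown–Buczyński). *Let $\varphi\colon X\dashrightarrow Y$ be a rational map of toric varieties. There is a multi-valued map*
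$$\Phi=\bigl[\sqrt[r]{q_1},\dots,\sqrt[r]{q_n}\bigr],\qquad q_i\in S(X)\ \text{homogeneous},$$
*with the following properties, where $\Gamma$ is any map ring of $\Phi$.*

*(i) If $\varphi$ is regular at $[\xi]$, then $\Phi$ is regular at $\xi$. For every $\eta\in\Phi(\xi)$, the point $[\eta]$ is defined and equals $\varphi([\xi])$.*

*(ii) If $D=(f)$ is a Cartier divisor on $Y$ whose support does not contain the image of $\varphi$, then $\varphi^*D=(\Phi^*f)$ on $\operatorname{Reg}\varphi$.*

*(iii) There is a ring extension $\Gamma^+\supset\Gamma$ such that, whenever a homogeneous ideal $I_A$ defines $A\subset X$, the homogeneous elements of $(\Phi^*)^{-1}(I_A\Gamma^+)$ define the image of $A$. One may use $\Gamma$ in place of $\Gamma^+$ if $I_A$ is saturated and either $X$ is $\mathbb Q$-factorial or $\varphi$ is regular.*

*(iv) If a homogeneous ideal $I_B$ defines $B\subset Y$, then $\Phi^*(I_B)\Gamma\cap S[X]$ defines $\varphi^{-1}(B)$ on the preimage of the smooth locus of $Y$.*

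Multi-valued maps and map rings are defined in Section 2. Property (i) says that $\Phi$ is a **complete description**, so this statement contains both [BB13, Theorem 1.1] and the existence theorem of [BB13, §4.5].

**Remark 1.2.** Part (iii) of [BB13, Theorem 1.1] refers to "some extension" of $S[X]$, and we prove it in that form with no restriction. The more specific claim in [BB13, §5.2], that a map ring works for every saturated ideal, fails for the example of §1.1.2; see Example 4.4. Proposition 4.5 shows that a map ring does work for all $X$, $\varphi$ and $A$ if one takes the largest ideal defining $A$.

## 2. Multi-valued maps and their rings

The following notions come from [BB13, §3]. We do not require a map ring to be a simple extension, so our class of map rings contains theirs.

**Definition 2.1.** A **homogeneous multi-valued section** is an element $\gamma$ of the algebraic closure $\overline{S(X)}$ such that some power $\gamma^r$, $r\ge1$, is a homogeneous element of $S(X)$. If $\gamma\neq0$, its divisor is the $\mathbb Q$-divisor $(\gamma)=\frac1r(\gamma^r)$.

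A **multi-valued map** $\Phi$ is a $\mathbb C$-algebra homomorphism $\Phi^*\colon S[Y]\to\overline{S(X)}$ sending each $y_i$ to such a section. We extend $\Phi^*$ to fractions whose denominators are not in its kernel. Choose a common exponent $r$ and put $q_i=(\Phi^*y_i)^r$. The set $\operatorname{Reg}\Phi\subset\mathbb C^m$ where all $q_i$ are regular is affine and $G_X$-invariant. Its coordinate ring $R$ is obtained from $S[X]$ by inverting the reduced denominators of the $q_i$.

A **map ring** is a ring $\Gamma\subset\overline{S(X)}$ that contains all $\Phi^*y_i$ and is generated over $R$ by finitely many homogeneous multi-valued sections, each having a power in $R$. The smallest is $R[\Phi^*y_1,\dots,\Phi^*y_n]$.

For $\xi\in\operatorname{Reg}\Phi$, the set of **values** $\Phi(\xi)$ consists of the points $(\varepsilon(\Phi^*y_1),\dots,\varepsilon(\Phi^*y_n))$, where $\varepsilon\colon\Gamma\to\mathbb C$ is a homomorphism extending evaluation at $\xi$. Since $\Gamma$ is finite over $R$, lying over shows that $\Phi(\xi)$ is nonempty and independent of $\Gamma$.

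The first part of the next lemma is the classical trace splitting; compare [Hoc73].

**Lemma 2.2.** *Let $\Gamma$ be a map ring.*

*(a) For $0\ne b\in R$, we have $\Gamma[1/b]\cap S(X)=R[1/b]$. Moreover, $I\,\Gamma[1/b]\cap R[1/b]=I$ for every ideal $I$ of $R[1/b]$.*

*(b) If an ideal $K\subset\Gamma$ is generated by homogeneous multi-valued sections, then $K\cap S[X]$ is homogeneous.*

*Proof.* (a) Let $T$ be the trace from the fraction field of $\Gamma$ to $S(X)$, divided by the degree. It is $S(X)$-linear and fixes $S(X)$. It maps $\Gamma[1/b]$ into $R[1/b]$, because the extension is integral and $R[1/b]$ is normal. Hence it maps $I\,\Gamma[1/b]$ into $I$, and both claims follow.

(b) Extend $t\in G_X$ to an automorphism of $\overline{S(X)}$. If $\gamma^r$ is homogeneous, then $(t\gamma)^r\in\mathbb C^*\gamma^r$, so $t\gamma\in\mathbb C^*\gamma$. Thus $t$ preserves $\Gamma$, $K$ and $K\cap S[X]$. ∎

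## 3. Complete descriptions

Fix $\varphi$, and let $O(\sigma)$ be the orbit containing the image of the generic point of $X$. By (T2), $\varphi^{-1}(U_\tau)$ is nonempty exactly when $\tau\supset\sigma$. So the open set $W=\pi_X^{-1}(\operatorname{Reg}\varphi)$ of $\mathbb C^m$ is covered by the sets
$$W_\tau=\pi_X^{-1}\bigl(\varphi^{-1}(U_\tau)\bigr),\qquad\tau\supset\sigma .$$

### 3.1. The product formula

**Theorem 3.1.** *There is a multi-valued map $\Phi$ with the following properties.*

*(a) $\Phi^*y_i=0$ exactly when $\rho_i\in\sigma$, and $\Phi^*h=\varphi^*h$ for all $h\in\mathcal O(U_\sigma)$.*

*(b) For each $\tau\supset\sigma$, all $q_i$ are regular on $W_\tau$, and those with $\rho_i\notin\tau$ vanish nowhere on $W_\tau$.*

*Proof.* Put $\bar M=\sigma^\perp\cap M$, $\bar N=\operatorname{Hom}(\bar M,\mathbb Z)$ and $E=\{i:\rho_i\notin\sigma\}$. The images $\bar\rho_i\in\bar N$ for $i\in E$ span $\bar N_{\mathbb Q}$.

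**Step 1: factorise the characters.** For $u\in\bar M$, the function $\varphi^*\chi^u\in\mathbb C(X)\subset S(X)$ is nonzero. So each irreducible polynomial $p\in S[X]$, taken up to scalars, determines a vector $v_p\in\bar N$ by
$$\langle u,v_p\rangle=\operatorname{ord}_p(\varphi^*\chi^u).$$
As $\bar M$ is finitely generated, only finitely many $p$ have $v_p\ne0$. For each nonzero $v$ that occurs, let $F_v$ be the product of the $p$ with $v_p=v$. The group $G_X$ fixes every $\varphi^*\chi^u$, so it permutes the factors of $F_v$ up to scalars. Hence $F_v$ is homogeneous.

By unique factorisation,
$$\varphi^*\chi^u=c(u)\prod_vF_v^{\langle u,v\rangle}$$
for a homomorphism $c\colon\bar M\to\mathbb C^*$. Since $\mathbb C^*$ is divisible, $c$ extends along the injection $\bar M\to\mathbb Z^E$, $u\mapsto(\langle u,\rho_i\rangle)_i$. That is, $c(u)=\prod_{i\in E}c_i^{\langle u,\rho_i\rangle}$ for some $c_i\in\mathbb C^*$.

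**Step 2: define $\Phi$.** Write each $v$ as
$$v=\sum_{i\in E}a_i(v)\,\bar\rho_i,\qquad a_i(v)\in\mathbb Q .$$
If $v$ lies in some cone $\bar\tau$, take the smallest one, and use only the $\rho_i\in\tau$, with nonnegative coefficients. Otherwise take any expression. Let $r$ be a common denominator of the $a_i(v)$, fix one $r$th root of each $F_v$, and set
$$\Phi^*y_i=c_i\prod_vF_v^{\,a_i(v)}\quad(i\in E),\qquad\qquad\Phi^*y_i=0\quad(i\notin E).$$

**Step 3: verify (a) and (b).** For (a), it suffices to take $h=\chi^u$ with $u\in\sigma^\vee\cap M$. If $u\notin\sigma^\perp$, both pullbacks are zero. If $u\in\bar M$, then
$$\Phi^*\chi^u=\prod_{i\in E}(\Phi^*y_i)^{\langle u,\rho_i\rangle}=c(u)\prod_vF_v^{\langle u,v\rangle}=\varphi^*\chi^u .$$

For (b), let $\xi\in W_\tau$ and suppose $F_v(\xi)=0$. Choose an irreducible factor $p$ of $F_v$ that vanishes at $\xi$. For each $u\in\tau^\vee\cap\bar M$, the function $\varphi^*\chi^u$ is regular at $\xi$, so $p$ does not divide its reduced denominator. Thus $\langle u,v\rangle\ge0$. These $u$ generate the cone dual to $\bar\tau$, so $v\in\bar\tau$.

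The cone used for $v$ in Step 2 is therefore a face of $\bar\tau$. Hence $a_i(v)\ge0$ for all $i\in E$, and $a_i(v)=0$ when $\rho_i\notin\tau$. This holds for every $F_v$ vanishing at $\xi$, which proves (b). ∎

### 3.2. Evaluation at points

From now on, fix this $\Phi$ and a map ring $\Gamma$. For $\tau\supset\sigma$, put
$$b_\tau=\Phi^*(\mu_\tau^r)=\prod_{\rho_i\notin\tau}q_i,\qquad R_\tau=R[1/b_\tau],\qquad\Gamma_\tau=\Gamma[1/b_\tau],\qquad\Omega_\tau=\operatorname{Spec}R_\tau\subset\mathbb C^m .$$
The ring $R_\tau$ is the localisation of $S[X]$ at a homogeneous polynomial, and Theorem 3.1(b) says that $W_\tau\subset\Omega_\tau$. The homomorphism $\Phi^*$ maps $S[Y][1/\mu_\tau]$ into $\Gamma_\tau$. Since $\mathcal O(U_\tau)\subset\mathcal O(U_\sigma)$, Theorem 3.1(a) and Lemma 2.2(a) give
$$\Phi^*h=\varphi^*h\in\Gamma_\tau\cap S(X)=R_\tau\qquad\text{for all }h\in\mathcal O(U_\tau).\tag{3.2}$$

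*Proof of Theorem 1.1(i).* Let $\xi\in W_\tau\subset\Omega_\tau$, and let $\eta\in\Phi(\xi)$ come from $\varepsilon\colon\Gamma\to\mathbb C$. Then $\mu_\tau(\eta)^r=b_\tau(\xi)\ne0$. So $[\eta]$ is a point of $U_\tau$, and $\varepsilon$ extends to $\Gamma_\tau$. For every $h\in\mathcal O(U_\tau)$, (3.2) gives
$$h([\eta])=\varepsilon(\Phi^*h)=(\varphi^*h)(\xi)=h\bigl(\varphi([\xi])\bigr).$$
As $U_\tau$ is affine, $[\eta]=\varphi([\xi])$. ∎

It follows that for $\xi\in W$, $\eta\in\Phi(\xi)$ and any $\tau\supset\sigma$, the number $b_\tau(\xi)=\mu_\tau(\eta)^r$ is nonzero exactly when $\varphi([\xi])\in U_\tau$. In other words,
$$W\cap\Omega_\tau=W_\tau.\tag{3.3}$$

## 4. Divisors and subschemes

The remaining parts of Theorem 1.1 are checked on the charts of $Y$.

### 4.1. Pullback of a Cartier divisor

**Lemma 4.1.** *Let $f\in S(Y)$ be nonzero and homogeneous, with $(f)$ Cartier near a point of $O(\tau)$. Then $f=h\nu$, where $h\in\mathbb C(Y)$ and $\nu$ is a Laurent monomial in the $y_i$ with $\rho_i\notin\tau$.*

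*Proof.* Take a Laurent monomial $\nu_0$ of the same degree as $f$. The invariant divisor $(\nu_0)$ is linearly equivalent to $(f)$. Its Cartier locus is open, is torus-invariant and meets $O(\tau)$, so it contains $U_\tau$. By (T3), $(\nu_0)=(\chi^u)$ on $U_\tau$ for some $u\in M$. Put $\nu=\nu_0/\chi^u$. ∎

*Proof of Theorem 1.1(ii).* Let $x\in\operatorname{Reg}\varphi$ with $\varphi(x)\in O(\tau)$, and write $f=h\nu$ as in Lemma 4.1. Then $h$ is an equation for $D$ on $U_\tau$. By the hypothesis on the support, $h=h_1/h_2$ with $h_j\in\mathcal O(U_\tau)$ and $\varphi^*h_j\ne0$. So by (3.2), $\Phi^*f$ is defined and
$$(\Phi^*f)^r=(\varphi^*h)^r\,\Phi^*(\nu^r).$$
The last factor is a Laurent monomial in the $q_i$ with $\rho_i\notin\tau$, so it is homogeneous and invertible on $W_\tau$. By (T3), its divisor is zero on the neighbourhood $\varphi^{-1}(U_\tau)$ of $x$. Hence $(\Phi^*f)=(\varphi^*h)=\varphi^*D$ there. ∎

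### 4.2. Images

Choose nonzero polynomials $g_1,\dots,g_s$ with $W=\bigcup_j\{g_j\ne0\}$, and embed $\Gamma$ diagonally in
$$\Gamma^+=\Gamma[1/g_1]\times\dots\times\Gamma[1/g_s].$$
Let the homogeneous ideal $I_A$ define $A\subset X$. For $\Lambda=\Gamma$ or $\Gamma^+$, let $J(\Lambda)$ be the ideal generated by the homogeneous $f\in S[Y]$ with $\Phi^*f\in I_A\Lambda$. The next result contains Theorem 1.1(iii).

**Theorem 4.2.** *The ideal $J(\Gamma^+)$ defines the image of $A$. So does $J(\Gamma)$, if $I_A$ is saturated and each point of $A$ lies in $\operatorname{Reg}\varphi$ or in a simplicial chart of $X$.*

*Proof.* We compare ideals on each chart $U_\tau$. If $\tau\not\supset\sigma$, then the image misses $U_\tau$. So does the subscheme defined by $J(\Lambda)$, because $\Phi^*\mu_\tau=0$.

Let $\tau\supset\sigma$ and $h\in\mathcal O(U_\tau)$, and put $\hat A=\operatorname{Spec}S[X]/I_A$. Vanishing will always be meant scheme-theoretically. The function $h$ lies in the ideal of the image if and only if $\varphi^*h$ vanishes on $A\cap\varphi^{-1}(U_\tau)$. As $\varphi^*h$ has degree $0$, this means that it vanishes on $\hat A\cap W_\tau$.

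On the other hand, $h$ lies in the ideal defined by $J(\Lambda)$ if and only if $\mu_\tau^{rk}h\in J(\Lambda)$ for large $k$. By (3.2), this says that $\varphi^*h\in I_A\Lambda[1/b_\tau]$. By Lemma 2.2(a), it is equivalent to the vanishing of $\varphi^*h$ on
$$\hat A\cap\Omega_\tau\cap W\quad\text{if }\Lambda=\Gamma^+,\qquad\qquad\hat A\cap\Omega_\tau\quad\text{if }\Lambda=\Gamma .$$
The first assertion now follows from (3.3).

For the second, observe that for open $V\subset X$,
$$\pi_X^{-1}(V)\subset\Omega_\tau\quad\Longrightarrow\quad V\subset\varphi^{-1}(U_\tau).\tag{4.3}$$
Indeed, (3.2) and (T1) show that $\varphi^*$ then maps $\mathcal O(U_\tau)$ into $\mathcal O(V)$.

Let $\xi\in\hat A\cap\Omega_\tau$ lie outside the irrelevant locus, so that $[\xi]\in A$. If $[\xi]\in\operatorname{Reg}\varphi$, then $\xi\in W_\tau$ by (3.3). If $[\xi]$ lies in a simplicial chart $U$, then $\pi_X$ is a geometric quotient over $U$. The invariant open set $\Omega_\tau\cap\pi_X^{-1}(U)$ is then the preimage of an open set, so $\xi\in W_\tau$ by (4.3).

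Thus $\hat A\cap\Omega_\tau$ and $\hat A\cap W_\tau$ agree outside the irrelevant locus. As $I_A$ is saturated, the latter contains all associated points of the former. So $\varphi^*h$ vanishes on one if and only if it vanishes on the other. ∎

The rest of this subsection justifies Remark 1.2 and is not needed for Theorem 1.1.

**Example 4.4.** In §1.1.2, no choice of complete description or map ring gives the right image. The complement of $W$ in $\mathbb C^4$ has codimension 2. If $\Phi$ is complete, then $x_2\Phi^*y_1-x_1\Phi^*y_2$ vanishes at all points of $\operatorname{Spec}\Gamma$ over $W$, so it is zero. Hence $\Phi=[\gamma x_1,\gamma x_2]$, where $\gamma^r\in S(X)$ has no zeros or poles on $W$. So $\gamma$ is constant and $R=S[X]$. For $I_A=(x_3,x_4)$, Lemma 2.2(a) gives $J(\Gamma)=0$, although the image of $A$ is empty.

**Proposition 4.5.** *If $I_A$ is the largest homogeneous ideal defining $A$, then $J(\Gamma)$ defines the image of $A$, with no condition on $X$ or $\varphi$.*

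*Proof.* Let $\tau\supset\sigma$ and $h\in\mathcal O(U_\tau)$, and suppose that $w=\varphi^*h$ vanishes on $A\cap\varphi^{-1}(U_\tau)$. By the preceding proof, it suffices to show that $w\in I_AR_\tau$. Write $R_\tau=S[X][1/b]$ with $b$ a homogeneous polynomial.

Let $U$ be a toric chart of $X$, and let $\mathfrak a\subset\mathcal O(U)$ be the ideal of $A$. Consider the pairs $(k,\nu)$, where $k\ge0$, $\nu$ is a Laurent monomial regular on $\pi_X^{-1}(U)$, and $\deg(b^k\nu)=0$. By Gordan's lemma they form a finitely generated monoid. Let $t_1,\dots,t_l\in\mathcal O(U)$ be the products $b^k\nu$ coming from the generators with $k>0$.

By (4.3), the subset $\{t_j\ne0\}$ of $U$ lies in $\varphi^{-1}(U_\tau)$. So there is an $e$ with $t_j^ew\in\mathfrak a$ for all $j$. For large $k$, every product $b^k\nu$ as above is divisible in $\mathcal O(U)$ by some $t_j^e$, and so $b^k\nu w\in\mathfrak a$.

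Take $k$ large enough for all charts, and such that $b^kw\in S[X]$. Then $I_A+(b^kw)$ still defines $A$. By maximality, $b^kw\in I_A$. ∎

### 4.3. Preimages

Every divisor is Cartier on the smooth locus, so the following result contains Theorem 1.1(iv) and completes the proof of that theorem.

**Theorem 4.6.** *Let $I_B=(f_1,\dots,f_k)$ define $B\subset Y$, with the $f_j$ nonzero and homogeneous. Let $Y'\subset Y$ be an open set meeting the image of $\varphi$, on which every $(f_j)$ is Cartier. Then $J_B=\Phi^*(I_B)\Gamma\cap S[X]$ is homogeneous and defines $\varphi^{-1}(B)$ on $\varphi^{-1}(Y')$.*

*Proof.* Let $x\in\varphi^{-1}(Y')$ with $\varphi(x)\in O(\tau)$, and write $f_j=h_j\nu_j$ as in Lemma 4.1. The $\nu_j$ are units of $S[Y][1/\mu_\tau]$. So the $h_j$ lie in $\mathcal O(U_\tau)$ and generate the ideal of $B$ there.

By (3.2), $\Phi^*f_j=\varphi^*h_j\cdot\Phi^*\nu_j$. This is a homogeneous multi-valued section, so $J_B$ is homogeneous by Lemma 2.2(b). Each $\Phi^*\nu_j$ is a unit of $\Gamma_\tau$, and localisation commutes with finite intersections. Hence Lemma 2.2(a) gives
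$$J_BR_\tau=\Phi^*(I_B)\Gamma_\tau\cap R_\tau=(\varphi^*h_1,\dots,\varphi^*h_k)R_\tau .$$

Let $V\subset\varphi^{-1}(U_\tau)$ be an affine neighbourhood of $x$. Since $\pi_X^{-1}(V)\subset\Omega_\tau$, the ideal $J_B\,\mathcal O(\pi_X^{-1}V)$ is generated by the $\varphi^*h_j$, which have degree $0$. Its degree $0$ part is therefore the ideal they generate in $\mathcal O(V)$, and this is the ideal of $\varphi^{-1}(B)\cap V$. ∎
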